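\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathop{\rm Ai}\nolimits}

\begin{document}

\begin{center}
{\bf Quantum synchrotron radiation of spinless particles with a modified dispersion relation and a sharp bound on its spectrum}
\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Photon emission in a uniform magnetic field is studied for a spinless particle with the dispersion relation $p_0^2={\bf p}^2+m^2-Lp_0{\bf p}^2$. The one-photon transition rate between Landau levels is obtained exactly in $L$ and in the field. For subluminal particles an exponential upper bound on the rate of photons above a given energy is proved. It holds for every Landau level, pitch angle and field strength, and its exponent is optimal. In weak fields the exponent contains the maximal synchrotron frequency of Jacobson, Liberati and Mattingly. In strong fields the recoil makes the cutoff Gaussian and lowers it. The ultra-relativistic spectrum with recoil is derived for both signs of $L$.
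\end{abstract}

\section{Introduction}

Quantum gravity may leave a trace at low energies in the form of Lorentz violating terms in dispersion relations \cite{Amelino}, \cite{Myers}. Kruglov \cite{Kruglov} constructed a wave equation for spinless particles with
\begin{equation}
E^2=p^2+m^2-LEp^2,
\label{disp}
\end{equation}
where $E=p_0$ is the energy, $p$ is the modulus of the momentum, and $L$ is a length. He solved this equation in a uniform magnetic field and estimated the orbit radius, leaving the radiation itself for later work.

The radiation matters because for $L>0$ the group velocity stays below a value smaller than unity. Jacobson, Liberati and Mattingly \cite{JLM} maximized the classical critical frequency over the particle energy and found
\begin{equation}
\omega_c^{\max}\approx0.34\,\frac{e_0H}{m}\,(Lm)^{-2/3},
\label{jlm}
\end{equation}
where $e_0$ is the modulus of the charge and $H$ is the field. Their Crab Nebula constraint rests on this formula. Ellis, Mavromatos and Sakharov \cite{Ellis} added a quantum calculation of the orbit radius. Montemayor and Urrutia \cite{Montemayor} derived the classical spectrum in the Myers--Pospelov model, and Maccione et al. \cite{Maccione} modelled the emission of the whole nebula. In these works the photon is soft compared with the particle. Synchrotron radiation has also been studied for Lorentz violating operators of lower dimension, classically \cite{Altschul} and in quantum theory \cite{Frolov}. For the crossed process, photon decay in a magnetic field, Satunin \cite{Satunin} found the leading semiclassical exponent with a quartic dispersion relation and expressed it through an effective mass. We know of no earlier quantum calculation of the synchrotron rate for Eq.(\ref{disp}), and of no bound on this rate covering all states of the particle.

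Our aim is to supply both. Let $W(\Omega)$ be the probability per unit time, in the first order in $\alpha=e_0^2/4\pi$, to emit a photon with energy $\omega\geq\Omega$. Put $B=e_0H$ and
\begin{equation}
\sigma(\omega)=\frac{2\omega}{3}\,\min_{u>0}
\frac{\left[m^2+Lu(u+\omega)(2u+\omega)\right]^{3/2}}{u(u+\omega)}.
\label{sigma}
\end{equation}
The main result is the following. {\it If $0<Lm\leq10^{-6}$, then for every field strength, every Landau level and every longitudinal momentum}
\begin{equation}
W(\Omega)\leq43\,\alpha\,\frac{B}{m}\,(1+y)\,e^{-y}
\qquad\mbox{\it whenever}\qquad y=\frac{\sigma(\Omega)}{B}\geq1 .
\label{main}
\end{equation}
{\it The function $\sigma$ cannot be replaced by $(1+\delta)\sigma$ with $\delta>0$.} For an electron and the Planck length $L=L_P$ one has $Lm\approx4\times10^{-23}$, so the condition on $L$ is mild.

Sec.2 gives the coupling to photons and the normalized states. The exact transition rate is derived in Sec.3, and Eq.(\ref{main}) is proved in Sec.4. In Sec.5 we find the ultra-relativistic spectrum, prove that the exponent is optimal, and give numerical estimates. Sec.6 summarizes the results. The required inequalities for Laguerre functions are proved in the Appendix, Sec.7.

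We set $\hbar=c=1$ and use Heaviside--Lorentz units. Photons obey the ordinary Maxwell equations.

\section{Field equation and stationary states}

\subsection{The Lagrangian and the conserved charge}

Let $\pi_0=i\partial_t-eA_0$ and $\pi_i=-i\partial_i-eA_i$. The real gauge invariant Lagrangian
\begin{equation}
{\cal L}=|\pi_0\Phi|^2-|\pi_i\Phi|^2-m^2|\Phi|^2
+L\,{\rm Re}\left[(\pi_i\Phi)^*\pi_0\pi_i\Phi\right]
\end{equation}
gives the equation
\begin{equation}
\left[\pi_0^2-m^2-\pi_i(1-L\pi_0)\pi_i\right]\Phi=0
\label{wave}
\end{equation}
and the conserved charge
\begin{equation}
\int\left[2\,{\rm Re}\,(\Phi^*\pi_0\Phi)+L|\pi_i\Phi|^2\right]d^3x .
\label{charge}
\end{equation}
Eq.(39) of \cite{Kruglov} contains $\pi_i\pi_i\pi_0$ in place of $\pi_i\pi_0\pi_i$. The two coincide in a static magnetic field. A photon carries an electric field, however, and then a Hermitian ordering is required. The other Hermitian ordering, $\frac12\{\pi_0,\pi_i\pi_i\}$, differs from ours by a multiple of the divergence of the electric field, which vanishes for a free photon.

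\subsection{States in an external magnetic field}

Take the field along the $x_3$ axis. The stationary solutions are built from the usual Landau eigenfunctions $\psi$ of $\pi_i\pi_i$ \cite{Kruglov}, \cite{Sokolov}, with eigenvalues
\begin{equation}
p^2=p_3^2+a^2,\qquad a^2=B(2n+1),\qquad n=0,1,2,\dots
\end{equation}
The energy is the positive root of Eq.(\ref{disp}). We write
\begin{equation}
\eta=1-LE,\qquad \varepsilon=\sqrt{p^2+m^2},\qquad
N=2E+Lp^2=\sqrt{4\varepsilon^2+L^2p^4}.
\label{N}
\end{equation}
If $\psi$ has unit norm, Eq.(\ref{charge}) shows that $\Phi=N^{-1/2}\psi e^{-iEt}$ has unit charge. The negative root describes antiparticles, for which one replaces $L$ by $-L$.

The orbit radius is $a/B$, which does not depend on $L$ at fixed $n$. The shift $-Ln$ given in \cite{Kruglov} comes from replacing the momentum by the energy, and this replacement is an error of the same order as the shift. The effect of $L$ on the radiation comes from the level spacing.

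Let $0<Lm<1$. Eq.(\ref{disp}) gives $dE/d(p^2)=\eta/N$, and it excludes $\eta=0$. Hence $m\leq E<1/L$ and $0<\eta<1$. Since $E^2=m^2+\eta p^2\geq\eta^2\varepsilon^2$, we have $1/\eta=1+LE/\eta\geq1+L\varepsilon$. Together with $N\geq2\varepsilon$ this yields
\begin{equation}
\frac{dp}{dE}\geq\frac{d\varepsilon}{dE}=\frac{N}{2\eta\varepsilon}\geq1+L\varepsilon .
\label{slope}
\end{equation}

\section{The probability of photon emission}

In this section $L$ has either sign. Primes refer to the final state, and $b^2=B(2n'+1)$, $\nu=n-n'$. We choose the axes so that the photon momentum is ${\bf k}=(\kappa,0,k_3)$. The conservation laws are
\begin{equation}
\omega=E-E',\qquad k_3=p_3-p_3',\qquad \kappa^2=\omega^2-k_3^2 .
\end{equation}
A transverse radiation field ${\cal A}_i$ changes the operator in Eq.(\ref{wave}) in the first order by $e\,[{\cal A}_i(1-L\pi_0)\pi_i+\pi_i(1-L\pi_0){\cal A}_i]$. In the first term $\pi_0$ acts on the initial state and in the second on the final state. For a real polarization vector ${\bf e}$ the amplitude is therefore
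\begin{equation}
\frac{e\,(\eta+\eta')}{\sqrt{2\omega NN'}}\,
\langle\psi'|\,{\textstyle\frac12}\{e_i\pi_i,e^{-i{\bf kx}}\}|\psi\rangle .
\label{ampl}
\end{equation}

The coordinate $x_1$ is the sum of the guiding centre coordinate and $\pm\pi_2/B$. The guiding centre commutes with $\pi_i$, and its unitary factor in $e^{-i{\bf kx}}$ drops out when we sum over the degenerate final states. The remaining factor $e^{\mp i\kappa\pi_2/B}$ has, up to a constant phase, the matrix element \cite{Sokolov}
\begin{equation}
I=\sqrt{\frac{n'!}{n!}}\,\rho^{\nu/2}e^{-\rho/2}L_{n'}^{\nu}(\rho),\qquad\rho=\frac{\kappa^2}{2B}.
\label{I}
\end{equation}
Here $L_{n'}^\nu$ is the Laguerre polynomial, and $n$, $n'$ are interchanged if $n'>n$.

For ${\bf e}=(0,1,0)$, differentiation in $\kappa$ shows that the matrix element in Eq.(\ref{ampl}) has modulus $B|dI/d\kappa|$. For ${\bf e}=(k_3,0,-\kappa)/\omega$ we use the identity $[\pi_1^2+\pi_2^2,e^{-i{\bf kx}}]=-\kappa\{\pi_1,e^{-i{\bf kx}}\}$. It gives the matrix element $qI$, where
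\begin{equation}
q=\frac{k_3}{\omega}\,\frac{a^2-b^2}{2\kappa}-\frac{\kappa}{\omega}\,\frac{p_3+p_3'}{2}
=\frac{{\cal E}k_3-p_3\omega}{\kappa},\qquad
{\cal E}=\frac{p^2-p'^2+\omega^2}{2\omega}.
\label{q}
\end{equation}
We insert these expressions into the golden rule, write $d^3k=2\pi\omega\,d\omega\,dk_3$, and integrate over $\omega$ with the energy delta function. The rate is
\begin{equation}
W=\alpha\sum_{n'}\int_{\omega>|k_3|}dp_3'\,\frac{(\eta+\eta')^2}{NN'}
\left[B^2\left(\frac{dI}{d\kappa}\right)^2+q^2I^2\right].
\label{rate}
\end{equation}
No expansion in $L$ or $B$ has been made. For $L=0$, $B\ll m^2$, $p_3=0$ and the transition $1\to0$, Eq.(\ref{rate}) gives the cyclotron rate $4\alpha\omega^2/3m$.

It is useful to define
\begin{equation}
M^2={\cal E}^2-p^2=({\cal E}-\omega)^2-p'^2 .
\label{M}
\end{equation}
The square bracket in Eq.(\ref{rate}) is then exactly that of an ordinary Klein--Gordon particle with mass $M$ and energy ${\cal E}$. The mass depends only on $E$ and $E'$. From $a^2-b^2+\kappa^2=2(\omega{\cal E}-p_3k_3)$ and Eq.(\ref{q}) we also obtain
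\begin{equation}
h^2\equiv\frac{\left[(a+b)^2-\kappa^2\right]\left[(a-b)^2-\kappa^2\right]}{4\kappa^2}=M^2+q^2 .
\label{h}
\end{equation}

\section{Upper bound on the emission probability}

In this section $\ell=(Lm)^{1/3}$, $0<\ell\leq10^{-2}$, and $\tau=\ell\omega/m$.

\subsection{Properties of the exponent}

With $Q=u(u+\omega)$, Eq.(\ref{sigma}) takes the form
\begin{equation}
\frac{\sigma(\omega)}{\omega}=\frac23\,\min_{Q>0}\frac{\left(m^2+LQ\sqrt{4Q+\omega^2}\right)^{3/2}}{Q}.
\label{sigmaQ}
\end{equation}
Thus $\sigma$ is increasing. Dropping $\omega^2$ or $4Q$ under the root and minimizing, we find
\begin{equation}
\sigma\geq c_0m\ell^2\omega,\qquad\sigma\geq\sqrt3\,mL\omega^2,\qquad
c_0=\frac23\left(\frac95\right)^{3/2}\left(\frac52\right)^{2/3}\approx2.966 .
\label{lower}
\end{equation}
The trial value of $Q$ with $LQ\sqrt{4Q+\omega^2}=2m^2$ satisfies $\sqrt Q\leq m/\ell$, and it gives
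\begin{equation}
\sigma\leq\sqrt3\,mL\omega\left(\omega+2m/\ell\right)=\sqrt3\,m^2\ell\,(\tau^2+2\tau).
\label{upper}
\end{equation}
The first inequality in (\ref{lower}) is an asymptotic equality for $\tau\to0$, and by (\ref{upper}) so is the second for $\tau\to\infty$.

\subsection{Estimate of a single transition}

We first show that $\nu$ is large. Below, integrals over the energy run from $E'$ to $E$, and $p$, $\varepsilon$ in the integrands are given by Eq.(\ref{disp}). Since $dp/dE\geq1$,
\[
{\textstyle\frac12}(p_3^2-p_3'^2)=k_3\left(p_3'+{\textstyle\frac12}k_3\right)
\leq\omega\left(p'+{\textstyle\frac12}\omega\right)\leq\int p\,dE .
\]
Using $2B\nu=p^2-p'^2-(p_3^2-p_3'^2)$, Eq.(\ref{slope}) and $\varepsilon-p\geq m^2/2\varepsilon$, we obtain
\begin{equation}
B\nu\geq\int\left(\varepsilon\frac{d\varepsilon}{dE}-p\right)dE
\geq\int\left(L\varepsilon^2+\frac{m^2}{2\varepsilon}\right)dE
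\geq m^2\max\left(1.19\,\tau,\frac{\tau^3}{3}\right).
\label{nu0}
\end{equation}
The first entry uses the minimum of the integrand, and the second uses $\varepsilon\geq E$. Their geometric mean exceeds $0.62\,\tau^2$. Comparison with (\ref{upper}) gives $\sigma\leq6\ell B\nu$, so that
\begin{equation}
\nu\geq16\,\sigma(\omega)/B .
\label{nu}
\end{equation}

The triangle inequality for the plane vectors $(a,p_3)$ and $(b,p_3')$, together with Eq.(\ref{slope}), gives $(a-b)^2+k_3^2\geq(p-p')^2>\omega^2$. Hence $\kappa<a-b$ and $h^2>0$. For $s\geq0$ we introduce
\begin{equation}
r_a=\sqrt{a^2+s^2},\qquad r_b=\sqrt{b^2+s^2},\qquad
K(s)=r_a-r_b=\frac{2B\nu}{r_a+r_b},
\end{equation}
\begin{equation}
S_\nu(s)=\frac2B\int_0^s\left[K(s')-K(s)\right]ds'
=\frac2B\int_0^ss'^2\left(\frac1{r_b(s')}-\frac1{r_a(s')}\right)ds' .
\label{S}
\end{equation}
The function $K$ decreases from $a-b$ to zero, and $K(h)=\kappa$. Put $S=S_\nu(h)$. In the Appendix we prove that for $0<\kappa<a-b$
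\begin{equation}
I^2\leq0.172\,\frac{B}{\kappa h}\,e^{-S},\qquad
0<B\frac{dI}{d\kappa}\leq\left(1+\frac1S\right)hI .
\label{laguerre}
\end{equation}
The rest of this subsection proves that every transition obeys
\begin{equation}
BS\geq\sigma(\omega).
\label{key}
\end{equation}

The first step removes the pitch angle. The function $d(s)=\sqrt{p^2+s^2}-\sqrt{p'^2+s^2}$ decreases from $p-p'>\omega$ to zero. By Eq.(\ref{M}) it equals $\omega$ at $s=M$, and in particular $M^2>0$. The triangle inequality for $(r_a,p_3)$ and $(r_b,p_3')$ gives $K^2-\kappa^2\geq d^2-\omega^2$. Since $\kappa\leq\omega$, it follows that $K-\kappa\geq d-\omega$ for $s\leq M$. The integrals of $K-\kappa$ and $d-\omega$ are maximal when the upper limits are $h$ and $M$ respectively. Therefore, for any $s_0>0$,
\begin{equation}
BS\geq2\int_0^M(d-\omega)\,ds\geq2\int_0^{s_0}(d-\omega)\,ds
=2\int dE\int_0^{s_0}\left[\frac{d\varepsilon}{dE}\,
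\frac{\varepsilon}{\sqrt{\varepsilon^2-m^2+s^2}}-1\right]ds .
\end{equation}
Suppose that $\mu^2=m^2-s_0^2/3>0$. Because $(1-z)^{-1/2}\geq1+z/2$ for $z<1$, the average of $\varepsilon/\sqrt{\varepsilon^2-m^2+s^2}$ over $0\leq s\leq s_0$ is at least $1+\mu^2/2\varepsilon^2$. With Eq.(\ref{slope}) this gives
\begin{equation}
BS\geq s_0\int f(\varepsilon)\,dE,\qquad f(\varepsilon)=2L\varepsilon+\frac{\mu^2}{\varepsilon^2}.
\label{f}
\end{equation}

The second step removes the initial energy. The function $f$ is convex. Let $E_0\in[E',E]$ be the point where $f(\varepsilon(E_0))$ is least. For $E_1\in[E',E]$ the number $\varepsilon(E_0)+E_1-E_0$ lies between $\varepsilon(E_0)$ and $\varepsilon(E_1)$, because $d\varepsilon/dE\geq1$. By convexity, the value of $f$ there does not exceed $f(\varepsilon(E_1))$. So with $u=\varepsilon(E_0)+E'-E_0\geq\varepsilon'>0$ we have
\begin{equation}
BS\geq s_0\int_u^{u+\omega}f(\varepsilon)\,d\varepsilon
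=s_0\omega\left(Lw+\frac{\mu^2}{Q}\right),\qquad w=2u+\omega,\quad Q=u(u+\omega).
\label{f2}
\end{equation}

It remains to choose $s_0$. Let $u_*$ give the minimum in Eq.(\ref{sigma}), let $Q_*$, $w_*$ be the corresponding values, and take $s_0^2=m^2+LQ_*w_*$. The stationarity condition for $u_*$ is $s_0^2/3=LQ_*(w_*^2+2Q_*)/2w_*$. It implies
\[
\mu^2={\textstyle\frac23}s_0^2-LQ_*w_*=2LQ_*^2/w_*>0 .
\]
The expression $Lw+\mu^2/Q$ is convex in $u$, and its derivative $2L-\mu^2w/Q^2$ vanishes at $u_*$. Its minimum is therefore $2s_0^2/3Q_*$. Now Eq.(\ref{f2}) gives $BS\geq2\omega s_0^3/3Q_*=\sigma(\omega)$, which is Eq.(\ref{key}).

\subsection{Summation over final states}

Let $y=\sigma(\Omega)/B\geq1$. By Eqs.(\ref{nu}),(\ref{key}), all transitions with $\omega\geq\Omega$ have $\nu\geq16y$ and $S\geq y$. We have $q^2\leq h^2$ from Eq.(\ref{h}). Eq.(\ref{laguerre}) then bounds the square bracket in Eq.(\ref{rate}) by
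\begin{equation}
5h^2I^2\leq0.86\,B\,\frac{h}{\kappa}\,e^{-S}
\leq0.86\,B\int_h^\infty\frac{s}{K(s)}\,e^{-S_\nu(s)}S_\nu'(s)\,ds .
\label{bracket}
\end{equation}
The last step holds because $s/K(s)$ increases and $S_\nu(s)\to\infty$ as $s\to\infty$. The factor in front of the bracket is at most $1/\varepsilon\varepsilon'$, by Eq.(\ref{N}).

Put $\varepsilon_a=r_a(m)$, $\varepsilon_b=r_b(m)$, and introduce rapidities by $p_3=\varepsilon_a\sinh\zeta_0$, $p_3'=\varepsilon_b\sinh(\zeta_0+\zeta)$. Then $dp_3'/\varepsilon\varepsilon'\leq d\zeta/\varepsilon_a$. Eq.(\ref{slope}) gives $\omega\leq\varepsilon-\varepsilon'$, and so
\[
\kappa^2\leq\varepsilon_a^2+\varepsilon_b^2-2\varepsilon_a\varepsilon_b\cosh\zeta\leq K(m)^2 .
\]
A final state with $h\leq s$ has $\kappa\geq K(s)$. This requires $s\geq m$ and
\[
\varepsilon_a\varepsilon_b\cosh\zeta\leq r_ar_b-(s^2-m^2)
=\sqrt{\varepsilon_a^2\varepsilon_b^2+(s^2-m^2)K(s)^2},
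\]
whence $|\zeta|\leq sK(s)/\varepsilon_a\varepsilon_b$. Also $sS_\nu'\leq3S_\nu$, because $1/r_b-1/r_a=K/r_ar_b$ decreases with $s$. Integrating first over $\zeta$, we arrive at
\begin{equation}
W(\Omega)\leq5.16\,\frac{\alpha B}{\varepsilon_a^2}\int_m^\infty s\,ds
\sum_\nu\frac{S_\nu(s)\,e^{-S_\nu(s)}}{\varepsilon_b},
\label{sum}
\end{equation}
where the sum is over $16y\leq\nu\leq n$ with $S_\nu(s)\geq y$.

When $\nu$ grows by one, $b^2$ decreases by $2B$. Differentiating Eq.(\ref{S}) in $b^2$, we find
\[
S_{\nu+1}(s)-S_\nu(s)\geq\Delta_\nu\equiv\frac23\,\frac{s^3}{r_b^3},\qquad\Delta_\nu\leq\frac23 .
\]
So the intervals $(S_\nu,S_\nu+\Delta_\nu)$ are disjoint, and on each of them $S_\nu e^{-S_\nu}\leq e^{2/3}ze^{-z}$, where $z$ is the running point. If $y_s$ is a lower bound for all the $S_\nu(s)$ in the sum, then
\begin{equation}
\sum_\nu\Delta_\nu S_\nu e^{-S_\nu}\leq e^{2/3}G(y_s),\qquad
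G(y)=\int_y^\infty ze^{-z}dz=(1+y)e^{-y}.
\end{equation}
Since $r_b^3\leq\sqrt2\,(\varepsilon_b^3+s^3)$ and $m\leq\varepsilon_b\leq\varepsilon_a$, we also have
\[
\frac1{\varepsilon_b\Delta_\nu}\leq\frac{3}{\sqrt2}\left(\frac{\varepsilon_a^2}{s^3}+\frac1m\right).
\]
Eq.(\ref{sum}) becomes
\begin{equation}
W(\Omega)\leq21.4\,\alpha B\int_m^\infty\left(\frac1{s^2}+\frac{s}{m\varepsilon_a^2}\right)G(y_s)\,ds .
\label{last}
\end{equation}

For $s\leq\varepsilon_a$ we take $y_s=y$. For larger $s$ we use the estimate
\[
\frac1{r_b}-\frac1{r_a}\geq\frac{B\nu}{r_a^3}\geq\frac{B\nu}{2^{3/2}\max(a,s)^3}
\]
in Eq.(\ref{S}). It gives
\begin{equation}
S_\nu(s)\geq\frac\nu5\,\frac{s^3}{a^3}\quad(s\leq a),\qquad
S_\nu(s)\geq\nu\left(\frac15+\frac12\ln\frac sa\right)\quad(s\geq a).
\label{growth}
\end{equation}
As $\nu\geq16y$, we may take $y_s=y+8\ln(s/\varepsilon_a)$ for $s>\varepsilon_a$. For $y\geq1$ and $z\geq0$ one has $G(y+z)\leq G(y)e^{-z/2}$, so that $G(y_s)\leq G(y)(\varepsilon_a/s)^4$ in this region. The first term in the integral (\ref{last}) contributes at most $G(y)/m$. The second contributes at most $G(y)/2m$ from each of the regions $s\leq\varepsilon_a$ and $s>\varepsilon_a$. Thus $W(\Omega)\leq42.8\,\alpha(B/m)G(y)$, and Eq.(\ref{main}) is proved.

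\section{Radiation of ultra-relativistic particles}

\subsection{The spectrum}

Let $p_3=0$, and let $E\to\infty$ at fixed $m$ in such a way that
\begin{equation}
\chi=\frac{BE}{m^3},\qquad\xi=\frac{LE^3}{m^2}
\end{equation}
tend to finite limits, with $\chi>0$ and $\xi$ of either sign. We consider photons with $x=\omega/E$ in a fixed closed interval inside $(0,1)$. Eq.(\ref{disp}) gives $p^2=E^2-m^2+LE^3+o(m^2)$, and likewise for $p'$. Then by Eq.(\ref{M})
\begin{equation}
M^2=m^2+LEE'(E+E')+o(m^2)\to m^2\left[1+\xi(1-x)(2-x)\right].
\end{equation}

First let $k_3$ be bounded. Then, with relative errors tending to zero, $\kappa=xE$, $b=(1-x)E$, $q=k_3/x$, and $(\eta+\eta')^2/NN'=1/[E^2(1-x)]$. Neighbouring values of $n'$ differ in $x$ by $B/[E^2(1-x)]\to0$, so the sum in Eq.(\ref{rate}) is a Riemann sum. The Appendix shows that, uniformly for bounded $h^2$,
\begin{equation}
\sqrt{\frac{\kappa h_1}{2B}}\,I\to\Ai\left(\frac{h^2}{h_1^2}\right),\qquad
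\sqrt{\frac{\kappa B}{2h_1}}\,\frac{dI}{d\kappa}\to-\Ai'\left(\frac{h^2}{h_1^2}\right),
\label{airy}
\end{equation}
where $\Ai$ is the Airy function and
\[
h_1^2=\left(\frac{2abB}{a-b}\right)^{2/3}\to\frac{2^{2/3}m^2}{z_0},\qquad
z_0=\left[\frac{x}{\chi(1-x)}\right]^{2/3}.
\]

Next we show that large $|k_3|$ can be neglected. Here $c$ and $C$ denote positive constants independent of $E$. We have $\kappa<a$, $\nu\geq cE^3/m^3$ and $n\leq C\nu$. Since $M^2$ is bounded and $|q|\geq|k_3|$, for $|k_3|>k_0$ with $k_0$ large we have $h\geq|k_3|/2$, $q^2\leq2h^2$ and $\kappa<a-b$. Eq.(\ref{growth}) gives $S\geq c|k_3|^3/m^3$ and $h(a+h)e^{-S/2}\leq CmE$. By Eq.(\ref{laguerre}) and $B/\kappa\leq(a+h)/\nu$, the bracket in Eq.(\ref{rate}) is at most $C(mE/\nu)\exp(-c|k_3|^3/m^3)$. The whole region therefore contributes at most
\[
C\,\frac{\alpha m}{E}\int_{k_0}^\infty e^{-ck^3/m^3}dk ,
\]
which is an arbitrarily small multiple of $\alpha m^2/E$.

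Thus the limiting spectral density is
\begin{equation}
\frac{dW}{dx}=\frac{2\alpha h_1^2}{E}\int_{-\infty}^\infty
\left[\Ai'(v+s^2)^2+s^2\Ai(v+s^2)^2\right]ds,\qquad v=\frac{M^2}{h_1^2}.
\label{angular}
\end{equation}
We use the known formula \cite{Vallee}
\[
F(v)\equiv\int_{-\infty}^\infty\Ai(v+s^2)^2\,ds=\frac12\int_{2^{2/3}v}^\infty\Ai(z')\,dz' .
\]
By the Airy equation the integral in Eq.(\ref{angular}) equals $\frac12F''-vF$, and so
\begin{equation}
\frac{dW}{dx}=\frac{\alpha m^2}{Ez_0}\left[-2\Ai'(z)-z\int_z^\infty\Ai(z')\,dz'\right],
\qquad z=z_0\left[1+\xi(1-x)(2-x)\right].
\label{spectrum}
\end{equation}
The limit is understood for $EW/\alpha m^2$, with $W$ the rate into the chosen interval of $x$.

At $\xi=0$, Eq.(\ref{spectrum}) is the spectrum of scalar electrodynamics \cite{Ritus}. For $x\ll1$ it is the classical spectrum with $\gamma^{-2}=m^2/E^2+2LE$, as in \cite{JLM}, \cite{Montemayor}. For $\xi<-1/2$ there is a range of $x$ with $M^2<0$, and there $dW/dx\to\alpha|M^2|/E$ as $\chi\to0$. This is vacuum Cherenkov radiation, with the known threshold $|L|E^3=m^2/2$ \cite{JLM2}. So Eq.(\ref{spectrum}) joins the two kinds of radiation, as the formulas of \cite{Schwinger} do for a medium.

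\subsection{Optimality of the exponent}

Fix $\tau=\ell\Omega/m$ and $y$, and put $B=\sigma(\Omega)/y$. Choose $p_3=0$ and the Landau level with energy closest to $\Omega+u_*$, where $u_*$ gives the minimum in Eq.(\ref{sigma}) at $\omega=\Omega$. Then $\ell\to0$ is the limit of Sec.5.1. The limits of $\xi$, $x_0=\Omega/E$ and $\chi y$ depend only on $\tau$. Comparison of Eqs.(\ref{sigma}) and (\ref{spectrum}) shows that $\frac23z^{3/2}=y$ at $x=x_0$.

For large $z$ the square bracket in Eq.(\ref{spectrum}) is asymptotic to $z^{1/4}\exp(-\frac23z^{3/2})/2\sqrt\pi$. In the interval $x_0\leq x\leq x_0+1/y$ we have $\frac23z^{3/2}=y+O(1)$, and $z_0$ is of order $y^{2/3}$. Since $m^2/E=B/m\chi$, integration over this interval gives
\begin{equation}
W(\Omega)\geq c(\tau)\,\alpha\,\frac Bm\,y^{-1/2}e^{-y},\qquad c(\tau)>0 .
\label{sharp}
\end{equation}
This holds for all sufficiently large $y$, once $\ell$ is small enough. Hence at no value of $\tau$ can $\sigma$ in Eq.(\ref{main}) be replaced by $(1+\delta)\sigma$. The prefactor in Eq.(\ref{main}) exceeds the best possible one by at most a factor of order $y^{3/2}$.

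\subsection{Numerical estimates}

Eq.(\ref{lower}) can be written as
\begin{equation}
y\geq\max\left(\frac{\Omega}{\omega_1},\frac{\Omega^2}{\omega_2^2}\right),\qquad
\omega_1=\frac{e_0H}{c_0m}\,(Lm)^{-2/3},\qquad
\omega_2=\left(\frac{e_0H}{\sqrt3\,mL}\right)^{1/2}.
\label{scales}
\end{equation}
Since $1/c_0\approx0.337$, the scale $\omega_1$ is the frequency (\ref{jlm}). Thus the classical estimate of \cite{JLM} gives a valid exponent in the quantum theory for every state. The scale $\omega_2$ is due to recoil, and it is the smaller one when $e_0H>5.1\,m^2(Lm)^{1/3}$. For the electron mass and $L=L_P$ this means $H\gtrsim8\times10^6$~G.

For the Crab Nebula field $H=260~\mu$G used in \cite{Kruglov}, we have $\omega_1\approx0.84$~keV and $\alpha e_0H/m\approx33$~s$^{-1}$. Eq.(\ref{main}) then limits the rate of photons above $100$~keV to less than $10^{-46}$~s$^{-1}$ per particle, whatever the distribution of energies and pitch angles. For $H=10^8$~G, as in a magnetic white dwarf, $\omega_1\approx320$~TeV and $\omega_2\approx90$~TeV. At $\Omega=500$~TeV the classical exponent is about $1.5$, whereas $y>30$.

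\section{Conclusion}

Starting from the Landau states of \cite{Kruglov}, we have obtained the exact one-photon rate (\ref{rate}) for the dispersion relation (\ref{disp}). For subluminal particles the rate obeys the bound (\ref{main}) in every stationary state, and the exponent of this bound is optimal. In weak fields the bound confirms the maximal frequency (\ref{jlm}) without the classical and ultra-relativistic approximations. In strong fields the cutoff is Gaussian, and it scales as $(H/L)^{1/2}$ instead of $HL^{-2/3}$.

The results concern spinless particles, unmodified photons and the first order in $\alpha$. For $L>0$ the antiparticles are superluminal. The bound does not apply to them, and their spectrum is given by Eq.(\ref{spectrum}) with $\xi<0$. A new observational limit on $L$ would require a model of the source with both charges, and we claim none. Particles of spin $1/2$ and inhomogeneous fields remain to be treated.

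\section{Appendix: Estimates of Laguerre functions}

The inequalities (\ref{laguerre}) are analogues of Watson's inequalities for Bessel functions \cite{Watson}. We prove them by the Liouville--Green comparison method \cite{Olver}. Let $\nu\geq1$, and let a dot denote the derivative in $t=\ln\rho$. The Laguerre equation for the function (\ref{I}) is
\begin{equation}
\ddot I=\frac\Lambda4\,I,\qquad
\Lambda=(\rho_--\rho)(\rho_+-\rho)=\frac{\kappa^2h^2}{B^2},\qquad
\rho_\pm=\frac{(a\pm b)^2}{2B}.
\label{ode}
\end{equation}
Consider $\rho<\rho_-$, that is, $\kappa<a-b$. Here $I$ and $\dot I$ are positive, because they are positive for small $\rho$ and $\Lambda>0$. Eq.(\ref{S}) gives $\dot S=-\sqrt\Lambda$, with $S=0$ at $\rho_-$. Put
\[
\lambda=-\frac{\dot\Lambda}{\Lambda}=\frac{\rho}{\rho_--\rho}+\frac{\rho}{\rho_+-\rho}.
\]
Then $0<\dot\lambda\leq\lambda+\lambda^2$. Since $\lambda$ increases, $\Lambda(t')\leq\Lambda(t)e^{-\lambda(t)(t'-t)}$ for $t'>t$. Integrating the square root of this inequality, we obtain
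\begin{equation}
\lambda\leq2\sqrt\Lambda/S .
\label{lambda}
\end{equation}

The function $Y=\Lambda^{-1/4}e^{-S/2}$ satisfies $\ddot Y=(\Lambda/4+V)Y$, where $V=\dot\lambda/4+\lambda^2/16>0$. For $g=I/Y$ it follows that
\begin{equation}
Y^2\dot g=-\int_{-\infty}^tVY^2g\,dt'<0 .
\label{g}
\end{equation}
Therefore $\dot I/I\leq\dot Y/Y=\sqrt\Lambda/2+\lambda/4$. With Eq.(\ref{lambda}) this is the second inequality in (\ref{laguerre}).

Eq.(\ref{g}) also gives $g\leq g_0$, where $g_0$ is the limit of $g$ at $\rho\to0$. In this limit $I^2\sim\rho^\nu n!/[n'!\,(\nu!)^2]$ and $\kappa h\to B\nu$. Using the explicit form $BS=a^2\,{\rm arsinh}(h/a)-b^2\,{\rm arsinh}(h/b)-\kappa h$, we find
\begin{equation}
g_0^2=\frac{\gamma_n}{\gamma_{n'}}\,\nu\left(\frac{\nu^\nu e^{-\nu}}{\nu!}\right)^2,\qquad
\gamma_n=n!\left(\frac{e}{n+1/2}\right)^{n+1/2}.
\end{equation}
By concavity of the logarithm,
\[
\ln\frac{\gamma_{n+1}}{\gamma_n}=\ln(n+1)-\int_{n+1/2}^{n+3/2}\ln z\,dz>0 ,
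\]
so $\gamma_n$ increases from $\sqrt{2e}$ to $\sqrt{2\pi}$. Stirling's inequality $\nu!\geq\sqrt{2\pi\nu}\,\nu^\nu e^{-\nu}$ now gives $g_0^2\leq\sqrt{\pi/e}/2\pi<0.172$. This is the first inequality in (\ref{laguerre}). Moreover, $g_0^2\to1/2\pi$ when $n',\nu\to\infty$.

For Eq.(\ref{airy}) we also need a lower bound on $g$. We integrate Eq.(\ref{g}), using $Y^{-2}=-d(e^S)/dt$, $V\leq\lambda/4+5\lambda^2/16$ and Eq.(\ref{lambda}):
\begin{equation}
1-\frac g{g_0}\leq\int_{-\infty}^t\frac{V\,dt'}{\sqrt\Lambda}
\leq\left(\frac14+\frac{5\lambda}{16}\right)\frac2{\sqrt\Lambda}
\leq\frac1{2\sqrt\Lambda}+\frac5{4S}.
\label{glower}
\end{equation}
In the limit of Sec.5.1 put $\kappa=a-b-vB/h_1$. Uniformly for bounded $v$ we have $h^2/h_1^2\to v$, and the coefficients of Eq.(\ref{ode}), written in the variable $v$, tend to those of the Airy equation. For $v>0$ we have $S\to\frac43v^{3/2}$ and $\Lambda\to\infty$.

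By Eq.(\ref{laguerre}), the function $\sqrt{\kappa h_1/2B}\,I$ and its derivative in $v$ are bounded at $v=1$. Hence every sequence of these functions has a subsequence converging to a solution of the Airy equation, together with the first derivative and uniformly on bounded intervals. By $g\leq g_0$ and Eq.(\ref{glower}), for $v>0$ the ratio of this solution to $v^{-1/4}\exp(-\frac23v^{3/2})/2\sqrt\pi$ lies between $1-\frac{15}{16}v^{-3/2}$ and $1$. The only such solution is $\Ai(v)$, which proves Eq.(\ref{airy}).

\end{document}
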